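# The Riemann–Hilbert map beyond its first derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marković and Tošić determined where the Riemann–Hilbert map for holomorphic $\mathfrak{sl}_2$-systems is an immersion. We study the map where their criterion fails. In every rank and on every curve, hyperelliptic or not, the map is finite at a general system with coefficients in any given base-point-free space of differentials. In rank two and genus $g\ge3$ we prove the sharp bound $2g-6$ for the dimension of its fibres. In particular, in genus three it is open with discrete fibres. We also prove that every fibre embeds as a closed analytic subset of Teichmüller space.

## 1. Introduction

Fix a closed oriented surface $\Sigma$ of genus $g\ge2$, with Teichmüller space $\mathcal T_g$. Let $n\ge2$, $G=\mathrm{SL}_n(\mathbb C)$ and $\mathfrak g=\mathfrak{sl}_n(\mathbb C)$. A *system* is a pair $(X,A)$ with $X\in\mathcal T_g$ and $A\in H^0(K_X)\otimes\mathfrak g$. Write $W_A\subset H^0(K_X)$ for the span of the entries of $A$.

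A system is *irreducible* if the monodromy of $d+A$ is. Degree zero subbundles of a trivial bundle are constant, so this means that the values of $A$ have no common proper nonzero invariant subspace. Let $\mathrm{Syst}$ be the manifold of irreducible systems modulo conjugation. The Riemann–Hilbert map
$$\mathrm{RH}:\mathrm{Syst}\to \mathrm{Hom}^{\rm irr}(\pi_1\Sigma,G)/G$$
sends a system to its monodromy.

Call a system **rigid** if it is an isolated point of its fibre, that is, if RH is a finite map germ there. For $n=2$, source and target have the same dimension, so near a rigid point RH is a branched covering of an open set. The non-rigid systems form a closed analytic set, by the Cartan–Remmert theorem on fibre dimension.

### Previous results

* Calsamiglia, Deroin, Heu and Loray [CDHL] proved that RH is a local biholomorphism for $n=g=2$, and that this fails for $g\ge3$. They observed that for $g\geq 4$, pull-backs by ramified covers give fibres of positive dimension.
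* Biswas and Dumitrescu [BD] proved that RH is an immersion at a general point of $\mathrm{Syst}$, for all reductive groups of dimension at least three. See [ABDH] for logarithmic systems.
* Marković and Tošić [MT] proved for $n=2$ that $D\mathrm{RH}$ is injective at $(X,A)$ if and only if
$$W_A\cdot H^0(K_X)=H^0(K_X^2).\tag{MT}$$
Their proof identifies the kernel with the annihilator of the left side. On a hyperelliptic curve this kernel has dimension at least $g-2$, and it can have dimension $2g-4$.
* Lin and Marković [LM], working at points where (MT) holds, proved that every discrete faithful representation in $\mathrm{SL}_2(\mathbb C)$ is in the image of RH.

These results establish rigidity only where the derivative is injective. I know of no earlier rigidity theorem at the critical points.

### New results

The *spectral curve* of $A$ is the curve $\det(\zeta-A)=0$ in the total space of $K_X$. For $n=2$ it is smooth exactly when $\det A$ has only simple zeros. A smooth spectral curve is connected, so the system is then irreducible.

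**Theorem A.** *Let $n\ge 2$, let $X$ be any curve of genus $g\ge2$, and let $A$ have smooth spectral curve.*

1. *There is $s_0$ such that $(X',sA')$ is rigid whenever $|s|>s_0$ and $(X',A')$ lies in a fixed neighbourhood of $(X,A)$.*
2. *The system $(X,sA)$ is rigid for all but finitely many $s\in\mathbb C^*$.*

Condition (MT) depends only on $W_A$, and it forces $W_A$ to have no base points. For general $A$, this weaker property already suffices for rigidity.

**Corollary B.**

1. *For every $X$ and every base-point-free subspace $W\subset H^0(K_X)$, the irreducible systems in $W\otimes\mathfrak g$ are rigid outside a proper analytic subset.*
2. *For $n=2$ the non-rigid locus has codimension at least two in $\mathrm{Syst}$, whereas for $g\ge3$ the critical locus is a hypersurface.*

The hypothesis on base points cannot be dropped, because pull-backs by ramified covers are never rigid. The next two theorems involve no genericity assumption on the fibre.

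**Theorem C.** *Let $n=2$ and $g\ge3$, and let $\mathcal F$ be an irreducible component of a fibre of RH.*

1. *We have $\dim\mathcal F\le 2g-6$, and this bound is attained for every $g$. In particular, in genus three every system is rigid and RH is an open map.*
2. *If $\dim \mathcal F>g-3$, a dense open subset of $\mathcal F$ consists of pull-backs by ramified covers.*
3. *If $g\ge4$ and $\dim\mathcal F=2g-6$, these covers can be taken to be double covers of genus two curves.*

For example, let $\Delta\subset\mathrm{SL}_2(\mathbb C)$ be discrete. A holomorphic map from a genus three curve to $\mathrm{SL}_2(\mathbb C)/\Delta$ with irreducible monodromy then deforms only by translations, even if the curve is allowed to vary. This was known in genus two [CDHL].

**Theorem D.** *For every $n$ and every $\rho:\pi_1\Sigma\to G$, the set $\mathcal T_\rho$ of $X\in\mathcal T_g$ on which the flat bundle of $\rho$ is holomorphically trivial is a closed analytic subset of $\mathcal T_g$. If $\rho$ is irreducible, the reduced fibre $\mathrm{RH}^{-1}(\rho)$ projects biholomorphically onto $\mathcal T_\rho$.*

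Thus isomonodromic families of holomorphic systems have no movable poles, unlike solutions of the Schlesinger equations.

I do not determine whether, for $g\ge4$, every non-rigid system is a ramified pull-back.

**Method.** A Chern–Simons argument shows that the determinant of a twisted Cauchy–Riemann operator has a single-valued logarithm along fibres of RH. This gives Theorem D. As $s\to\infty$, isomonodromy degenerates to a linear flow on a Prym variety, and the determinant becomes a theta function. A curve in a fibre would then have impossibly fast area growth, which gives Theorem A.

The link between such determinants and poles of isomonodromic deformations goes back to Miwa and Malgrange. The degeneration to Hitchin flows through Deligne's $\lambda$-connections is well known; see [C]. Theorem C uses ideas from the theory of Massey products of 1-forms [PT, GST].

## 2. The determinant does not wind

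Fix $X\in\mathcal T_g$. Let $V$ be a space of smooth Beltrami differentials mapping isomorphically onto $H^1(X,T_X)$. For a small ball $V_\epsilon\subset V$, the map $\mu\mapsto X^\mu$ is a chart of $\mathcal T_g$.

Let $\mathcal A$ be the convex set of pairs $(\mu,b)$, where $\mu\in V_\epsilon$ and $b$ is a $\mathfrak g$-valued $(0,1)$-form on $X$ of Sobolev class $L^2_3$. Such a pair defines an operator
$$\bar D=\bar\partial-\mu\partial+b$$
on $\mathbb C^n$-valued functions. For smooth $b$, this is the Cauchy–Riemann operator of a holomorphic bundle $E$ on $X^\mu$.

Choose a line bundle $\kappa$ on $X$ of degree $g-1$ without sections, and a compatible smooth connection on it. The connection makes $\kappa$ holomorphic on each $X^\mu$. We take $\epsilon$ so small that it still has no sections. Twisting $\bar D$ by $\kappa$ gives a holomorphic family of Fredholm operators of index zero over $\mathcal A$.

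Such a family has a holomorphic determinant line bundle with a holomorphic section $\det$, which vanishes exactly at the non-invertible operators [Q]. Both are natural under gauge transformations. We say that a function *represents* $\det$ if it is the expression of $\det$ in a holomorphic trivialization. Put
$$\mathcal Z=\{(\mu,b)\in\mathcal A:\ \dim\ker\bar D\ge n,\ \det\ne0\}.$$
In any finite-dimensional holomorphic family, $\mathcal Z$ cuts out the difference of two analytic sets.

**Lemma 1.** *For smooth $b$, the bundle $E$ is trivial if and only if $(\mu,b)\in\mathcal Z$.*

*Proof.* Necessity is clear. Conversely, suppose that $H^0(E\otimes\kappa)=0$. A nonzero section of $E$ vanishing at $x$ would embed $\kappa(x)$ in $E\otimes\kappa$. This is impossible, since $\kappa(x)$ has degree $g$ and hence has a section. So $n$ linearly independent sections of $E$ are independent at every point. ∎

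Let $d+\Psi$ be a smooth flat $G$-connection on $X\times\mathbb C^n$. The holomorphic structure it induces on $X^\mu$ is
$$j(\mu)=(\mu,\Psi^{0,1}-\mu\Psi^{1,0})\in\mathcal A.$$

**Lemma 2.** *Let $\theta$ represent $j^*\det$ on a ball $O\subset V_\epsilon$. Let $\mathcal C$ be a Riemann surface and $c:\mathcal C\to O$ a holomorphic map with $j(c(\mathcal C))\subset\mathcal Z$. Then $\theta\circ c$ has a holomorphic logarithm.*

*Proof.* We may assume that $\mathcal C$ is connected and $c$ is nonconstant, so $\mathcal C$ is noncompact. The curves $X^{c(t)}$ make $\mathcal C\times X$ a complex surface, carrying the flat connection $d+\Psi$ pulled back from $X$.

The underlying holomorphic bundle is trivial on each fibre, so by Grauert's theorem it is pulled back from $\mathcal C$. It is therefore trivial, as $\mathcal C$ is noncompact. Choose a holomorphic frame of determinant one, viewed as a smooth map $\Phi:\mathcal C\times X\to G$. Then
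$$\Omega=\Phi^{-1}\Psi\Phi+\Phi^{-1}d\Phi$$
is a holomorphic 1-form.

Write $\mathrm{cs}(\Psi)=\operatorname{tr}(\Psi\wedge d\Psi+\frac23\Psi^3)$. By the gauge transformation formula for the Chern–Simons form,
$$\mathrm{cs}(\Omega)-\mathrm{cs}(\Psi)+\tfrac13\operatorname{tr}(\Phi^{-1}d\Phi)^3$$
is exact. Now $\mathrm{cs}(\Psi)=0$, since it is pulled back from a real surface. Also $\mathrm{cs}(\Omega)=0$, since it is a $(3,0)$-form on a complex surface. Hence $\operatorname{tr}(\Phi^{-1}d\Phi)^3$ is exact.

The group $G$ is 2-connected and $\pi_3G=\mathbb Z$. So maps from a closed connected oriented 3-manifold to $G$ are classified up to homotopy by the integral of this 3-form. Consequently, for every smooth loop in $\mathcal C$, the induced map $\Phi:S^1\times X\to G$ is null-homotopic.

The corresponding loop in $\mathcal Z$ is
$$t\longmapsto\bigl(\mu_t,\,-(\bar\partial\Phi_t-\mu_t\partial\Phi_t)\Phi_t^{-1}\bigr),\qquad \mu_t=c(t).$$
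This formula gives a point of $\mathcal Z$ for any $\mu_t\in V_\epsilon$ and any smooth $\Phi_t:X\to G$. So the loop is null-homotopic in $\mathcal Z$.

The determinant line has a continuous trivialization over the contractible space $\mathcal A$. In this trivialization $\det$ has winding number zero along the loop. The trivialization defining $\theta$ differs from it by a nowhere zero continuous function on the ball $O$, so $\theta$ also has winding number zero. ∎

**Proof of Theorem D.** Represent $\rho$ by $d+\Psi$, and work in the chart at an arbitrary $X\in\mathcal T_g$. By Lemma 1, $\mathcal T_\rho=Z\setminus\{\theta=0\}$ in this chart, with $Z$ analytic.

Suppose an irreducible component of $Z$ meets $\{\theta=0\}$ without being contained in it. Then there is a holomorphic disc in $Z$ on which $\theta$ vanishes only at the centre. This contradicts Lemma 2 on the punctured disc. So $\mathcal T_\rho$ is locally a union of irreducible components of $Z$, and is closed and analytic.

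Two systems on the same curve with conjugate monodromy differ by a holomorphic, hence constant, gauge transformation. So $\mathrm{RH}^{-1}(\rho)\to\mathcal T_\rho$ is bijective. By Grauert's theorem, trivializing frames can locally be chosen holomorphically over the reduced space $\mathcal T_\rho$. So the inverse is holomorphic. ∎

## 3. Proof of Theorem A

Fix $(X,A)$ with smooth spectral curve $\pi:S\to X$.

### 3.1. Rescaled isomonodromy

Let $\mathcal P$ be the space of quadruples $p=(\lambda,\mu,a,b)$, where $\lambda\in\mathbb C$, $(\mu,b)\in\mathcal A$, and $a$ is a $\mathfrak g$-valued $(1,0)$-form of class $L^2_3$. We pull back $\det$ and $\mathcal Z$ to $\mathcal P$. Call $p$ a *solution* if, in local coordinates on $X$,
$$a_{\bar z}-(\mu a+\lambda b)_z+[b,a]=0.\tag{1}$$
For $\lambda\ne0$, this says that
$$\Psi_p=\lambda^{-1}\bigl(a\,dz+(\mu a+\lambda b)\,d\bar z\bigr)$$
is flat. The holomorphic structure it induces on $X^\mu$ is $(\mu,b)$.

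The group $\mathcal G=L^2_4(X,G)$ acts holomorphically on $\mathcal P$ by conjugating $\bar D$ and $D=\lambda\partial+a$. It preserves solutions. For $\nu\in V$ with $\mu+\lambda\nu\in V_\epsilon$, define
$$p+\nu=(\lambda,\ \mu+\lambda\nu,\ a,\ b-\nu a).$$
This operation replaces $\bar D$ by $\bar D-\nu D$, so it commutes with $\mathcal G$. It preserves (1), and for $\lambda\neq0$ it leaves $\Psi_p$ unchanged. It is thus isomonodromic deformation, in a coordinate on $\mathcal T_g$ magnified by $1/\lambda$.

Let $\mathcal Y$ be the set of solutions with $b=0$. For these, (1) says that $A'=a(dz+\mu\,d\bar z)$ is holomorphic on $X^\mu$. So $\mathcal Y$ is a finite rank holomorphic vector bundle over $\mathbb C\times V_\epsilon$. A point of $\mathcal Y$ with $\lambda\ne0$ is the system $(X^\mu,A'/\lambda)$.

To prove part 1, we must show that these systems are rigid near
$$p_0=(0,0,A,0)\in\mathcal Y.$$

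### 3.2. The limit flow

We use the spectral correspondence [H, BNR]. Direct image by $\pi$ is an equivalence between line bundles on $S$ and Higgs bundles on $X$ with spectral curve $S$. Write $(\mathcal O^n,A)=\pi_*\mathcal L$.

The algebra $\pi_*\mathcal O_S=\bigoplus_{i=0}^{n-1}T_X^{i}A^i$ is a subbundle of $\mathcal End(\mathcal O^n)$. Let $\mathfrak c$ be its trace-free part. Then $H^1(X,\mathfrak c)$ is the Lie algebra of the Prym variety $P\subset\mathrm{Pic}^0(S)$, which is an abelian variety.

Since $T_XA$ is a direct summand of $\mathfrak c$, the map $\nu\mapsto\nu A$ embeds $V$ in $H^1(\mathfrak c)$. Choose a space $U$ of smooth $\mathfrak c$-valued $(0,1)$-forms that contains $VA$ and maps isomorphically onto $H^1(\mathfrak c)$. We regard $V$ as a subspace of $U$, and write $P=U/\Gamma$.

For $u\in U$, the quadruple $p_u=(0,0,A,-u)$ is a solution, and $p_u+\nu=p_{u+\nu}$. It is the Higgs bundle $\pi_*(\mathcal L\otimes\exp(-u))$.

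For $\gamma\in\Gamma$ there is therefore a gauge transformation taking $p_\gamma$ to $p_0$. Its determinant is holomorphic, so we may normalize it to be one. It commutes with $A$, hence with $\mathfrak c$. So it takes $p_{u+\gamma}$ to $p_u$ for all $u$.

Let $\vartheta$ be an entire function on $U$ representing $\det(p_u)$. Then $\vartheta(0)\ne0$, and the divisor of $\vartheta$ descends to $P$. Its support is
$$\{u:\ H^0(S,\mathcal L\otimes\exp(-u)\otimes\pi^*\kappa)\neq0\}.$$
This is the intersection of $P$ with a translate of the theta divisor of $S$. An effective divisor on an abelian variety with the same support as an ample effective divisor is ample.

By the Appell–Humbert theorem, we can therefore choose $\vartheta$ so that
$$\vartheta(u+\gamma)=c_\gamma e^{(u,\gamma)}\vartheta(u)\qquad(\gamma\in\Gamma).\tag{2}$$
Here $c_\gamma\neq0$, and $(\cdot,\cdot)$ is a positive definite Hermitian form, linear in the first variable.

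We use this form to measure lengths and areas in $V$. Write $B(x,r)$ for open balls in $V$, and $B_r=B(0,r)$. Fix a lattice $\mathcal N\subset V$ such that the balls $B(x,1)$, $x\in\mathcal N$, cover $V$.

### 3.3. Uniform local models

**Lemma 3.** *For each $e\in U$ there are a finite-dimensional analytic set germ $K_e\subset\mathcal P$ at $p_e$, and a holomorphic germ $h_e:(\mathcal P,p_e)\to(\mathcal G,1)$, such that*
$$T_e(p):=p\cdot h_e(p)\in K_e$$
*for every solution $p$ near $p_e$.*

*Proof.* This is Kuranishi's slice argument. The infinitesimal action at $p_e$, in the variables $(a,b)$, is
$$\delta\xi=([A,\xi],\ \bar\partial\xi-[e,\xi]).$$
Its kernel consists of the trace-free endomorphisms of the Higgs bundle $p_e$. These vanish, since endomorphisms of a line bundle on $S$ are scalars. The symbol of $\delta$ is injective, so $\ker\delta^*$ is a closed complement to its image.

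By the inverse function theorem, every $p$ near $p_e$ is carried into the slice $\delta^*(a-A,b+e)=0$ by a unique small gauge transformation $h_e(p)$. It depends holomorphically on $p$.

The linearization of (1) at $p_e$ in $(a,b)$, together with $\delta^*$, has principal part $(\bar\partial\dot a,\bar\partial^*\dot b)$. This is elliptic, and the remaining variables $(\lambda,\mu)$ are finite in number. So the left side of (1), restricted to the slice, is a holomorphic Fredholm map near $p_e$. Its zero set $K_e$ is a finite-dimensional analytic set. ∎

We shall twice use the following consequence of Cartan's Theorem B. Given a line bundle on $K\times B_{r+1}$, with $K$ a complex space, any trivialization along $\{k_0\}\times B_{r+1}$ extends to a trivialization over $K''\times B_r$, for some neighbourhood $K''$ of $k_0$.

For each $e$, choose successively:

* a representative $K_e$ so small that a function $\theta_e(k,w)$ on $K_e\times B_4$ represents $\det(k+w)$;
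* a compact semianalytic neighbourhood $K'_e$ of $p_e$ in $K_e$;
* a closed ball $U_e\subset U$ about $e$ such that, for $u\in U_e$, the point $T_e(p_u)$ is defined and lies in the interior of $K_e'$.

Since $P$ is compact, there is a finite set $I\subset U$ with $\Gamma+\bigcup_{e\in I}U_e=U$.

For the rest of this section, $C$ denotes constants depending only on the choices made so far. In particular, **they do not depend on the radius $R$ below**.

**Lemma 4.** *For every $R>4$ there are a neighbourhood $\mathcal Y_R$ of $p_0$ in $\mathcal Y$ and a function $\theta(y,\nu)$ on $\mathcal Y_R\times B_R$ representing $\det(y+\nu)$, with the following property.*

*For every $y\in\mathcal Y_R$ and every $x\in\mathcal N$ with $|x|\le R-4$, the point $y+x$ is gauge equivalent to some $k\in K'_e$ with $e\in I$. Moreover, on $B_3$,*
$$\theta(y,x+w)=f(w)\,\theta_e(k,w),\qquad |d\log f-(dw,x)|\le C,\tag{3}$$
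*where $f$ is holomorphic and nowhere zero.*

*Proof.* Choose $\theta$ with $\theta(p_0,\cdot)=\vartheta$ on $B_R$. Fix $x$, and write $x=u+\gamma$ with $\gamma\in\Gamma$, $u\in U_e$ and $e\in I$. Let $h$ be a gauge transformation taking $p_x$ to $p_u$. For $y$ near $p_0$, put
$$k(y)=T_e\bigl((y+x)\cdot h\bigr)\in K_e'.$$
By naturality of $\det$,
$$\theta(y,x+w)=f(y,w)\,\theta_e(k(y),w)$$
for $w\in B_4$, with $f$ holomorphic and nowhere zero.

In the same way,
$$\vartheta(u+w)=f_e(u,w)\,\theta_e(T_e(p_u),w),$$
where $f_e$ is holomorphic and nowhere zero near the compact set $U_e\times\overline{B_3}$, and is independent of $R$ and $x$. Since $\vartheta|_V\not\equiv0$, equation (2) gives
$$f(p_0,w)=c_\gamma e^{(u+w,\gamma)}f_e(u,w).$$
Hence
$$d_w\log f(p_0,w)-(dw,x)=d_w\log f_e(u,w)-(dw,u).$$
The right side is bounded on $B_3$ independently of $x$ and $R$. For $y$ near $p_0$ the bound increases by at most one. For given $R$ only finitely many $x$ occur, so one neighbourhood $\mathcal Y_R$ serves for all of them. ∎

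### 3.4. Area growth

Suppose that $y\in\mathcal Y_R$ has $\lambda\ne0$ and is not rigid. We derive a contradiction when $R$ is large.

By Theorem D, the set
$$Z=\{\nu\in B_R:\ y+\nu\in\mathcal Z\}$$
is closed and analytic in $B_R$, and it has positive dimension at $0$. Choose a linear subspace $\Lambda\subset V$ with $\dim_0(Z\cap\Lambda)=1$. Let $L$ be the union of the one-dimensional irreducible components of $Z\cap\Lambda$. This is a closed analytic curve in $B_R$ through $0$.

Let $L^\circ$ be the set of points near which $Z\cap\Lambda$ is a smooth complex curve, equivalently a $C^1$ real surface. Its complement in $L$ is discrete. Integrals over $L$ are taken on its normalization $\tilde L$. Put $m(r)=\operatorname{Area}(L\cap B_r)$. By Lelong's inequality,
$$m(r)\ge\pi r^2\qquad(r<R).\tag{4}$$

**Step 1: uniform local bounds.** We use two standard facts about globally subanalytic families of sets [DM, YC].

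* The members have a uniformly bounded number of connected components.
* If the members lie in a fixed ball and have real dimension at most two, their areas are uniformly bounded. This follows from the first fact and the Cauchy–Crofton formula.

Consider the sets
$$\{w\in B_3\cap\Lambda':\ k+w\in\mathcal Z\},$$
where $e\in I$, $k\in K_e'$, and $\Lambda'$ is a complex affine subspace of $V$. They form a globally subanalytic family that does not depend on $R$. So do their subsets of points near which they are $C^1$ real surfaces, since this condition is first-order definable. So do the intersections of those subsets with each of
$$\{\pm\operatorname{Re}\theta_e(k,\cdot)>0\},\qquad \{\pm\operatorname{Im}\theta_e(k,\cdot)>0\}.\tag{5}$$

Now let $x,e,k$ be as in Lemma 4, and use the coordinate $w=\nu-x$. Taking $\Lambda'=\Lambda-x$, we find that $L^\circ\cap B(x,3)$ has area at most $C$. We also find that its intersection with each of the four sets (5) has at most $C$ components. Summing the areas over $x$ gives
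$$m(r)\le Cr^{6g-6}\qquad(1\le r\le R-5).\tag{6}$$

**Step 2: an energy bound.** By Lemma 2, $\theta(y,\cdot)$ has a logarithm on $\tilde L$. The function $f$ in (3) has a logarithm on $B_3$. Hence $\theta_e(k,w)$ has a harmonic argument $\phi$ on the part of $\tilde L$ over $B(x,3)$.

The sets (5) cover $L^\circ\cap B(x,3)$. By Step 1, the values of $\phi$ on this set are therefore covered by $4C$ intervals of length $\pi$. So the oscillation of $\phi$ on each connected component is at most $4\pi C$.

Removing a discrete set does not disconnect a Riemann surface. After subtracting a constant on each component of the part of $\tilde L$ over $B(x,3)$, we may thus assume $|\phi|\le C$.

Take a cutoff function $\chi$ supported in $B(x,2)$, equal to one on $B(x,1)$, with $|d\chi|\le2$. It has compact support on $\tilde L$ because $L$ is closed. Integration by parts gives the Caccioppoli inequality
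$$\int_L\chi^2|d\phi|^2\le4\int_L\phi^2|d\chi|^2.$$
By the Cauchy–Riemann equations, $|d\log|\theta_e||=|d\phi|$. Therefore
$$\int_{L\cap B(x,1)}|d\log\theta_e(k,w)|^2\le C\operatorname{Area}(L\cap B(x,2)).\tag{7}$$

**Step 3: a primitive of the area form.** On $\tilde L$ consider the smooth 1-form
$$\eta=d\log\theta(y,\nu)-(d\nu,\nu).$$
In orthonormal coordinates, $d\eta=\sum d\nu_i\wedge d\bar\nu_i$. This is $-2i$ times the area form. On $B(x,1)$,
$$\eta=d\log\theta_e(k,w)+\bigl(d\log f-(dw,x)\bigr)-(dw,w).$$
By (3) and (7),
$$\int_{L\cap B(x,1)}|\eta|^2\le C\operatorname{Area}(L\cap B(x,2)).$$

Let $5\le r<R/3$, and sum this inequality over $x\in\mathcal N$ with $|x|\le2r+1$. The balls $B(x,2)$ have bounded overlap and lie in $B_{3r}$. Hence
$$\int_{L\cap B_{2r}}|\eta|^2\le C\,m(3r).$$
Now take a cutoff $\chi\geq0$ supported in $B_{2r}$, equal to one on $B_r$, with $|d\chi|\le2/r$. Stokes' theorem and the Cauchy–Schwarz inequality give
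$$2m(r)\le\Bigl|\int_L\chi\,d\eta\Bigr|=\Bigl|\int_Ld\chi\wedge\eta\Bigr|\le\frac Cr\,m(3r).\tag{8}$$

**Step 4: conclusion.** Put $q=6g-6$, let $r\ge5$, and take $R=3^qr+5$. Apply (4), then (8) $q$ times, then (6):
$$\pi r^2\le m(r)\le (C/r)^q\,m(3^qr)\le C'.$$
The constant $C'$ is independent of $r$, $R$ and $y$. Choose $r$ with $\pi r^2>C'$. For the corresponding $R$, every $y\in\mathcal Y_R$ with $\lambda\neq0$ is rigid. This proves part 1.

For part 2, consider the locally closed analytic set
$$\{(\mu,s)\in V_\epsilon\times\mathbb C:\ (\mu,-s\mu A)\in\mathcal Z\}.$$
It contains $\{0\}\times\mathbb C$. Its fibre over $s$ is the part of $\mathcal T_\rho$ in our chart, where $\rho$ is the monodromy of $d+sA$.

By the Cartan–Remmert theorem, the values of $s$ for which this fibre has positive dimension at $\mu=0$ form an analytic subset of $\mathbb C$. This subset is bounded by part 1, so it is finite. ∎

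## 4. Proof of Theorem C

In this section $n=2$.

### 4.1. Periods along a fibre

The cohomology class of $A$ defines a holomorphic map
$$\Pi:\mathrm{Syst}\to\bigl(H^1(\Sigma,\mathbb C)\otimes\mathfrak g\bigr)^{\rm irr}/\mathrm{PSL}_2(\mathbb C).$$
The target is the manifold of irreducible $2g$-tuples of traceless matrices modulo conjugation.

Let $B$ be a small complex ball embedded in a fibre of RH. By Theorem D it embeds in $\mathcal T_g$. Let $\mathcal X\to B$ be the family of curves. The flat bundle on $\mathcal X$ is holomorphically trivial, so its connection has the form $d+\Omega$, with $\Omega$ holomorphic and
$$d\Omega+\Omega\wedge\Omega=0,\qquad \Omega|_{X_t}=A_t.$$

Fix a member $(X,A)$ and a tangent vector $\xi$ to $B$ there. Choose local holomorphic lifts $\xi_i$ of $\xi$ along $X$, and put $F_i=\Omega(\xi_i)$. Then $F_i-F_j=A(\xi_i-\xi_j)$ commutes with $A$. So the forms $[A,F_i]$ glue to a form
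$$N_\xi\in H^0(K_X)\otimes\mathfrak g.$$
By flatness, $N_\xi=(\iota_{\xi_i}d\Omega)|_X$. Cartan's formula therefore gives
$$\partial_\xi[A_t]=[N_\xi].\tag{9}$$
A holomorphic 1-form is determined by its cohomology class. Hence
$$d\Pi(\xi)=0\iff N_\xi=[A,c]\ \text{ for some constant }c\in\mathfrak g.\tag{10}$$

The next lemma is a form of the tubular Castelnuovo–de Franchis theorem [GST]. We give a direct proof.

**Lemma 5.** *Suppose $\Pi$ is constant on $B$. Near any point of $B$, all members are pull-backs of one system on a curve $Y$ of genus $g'\ge2$, by maps of the same degree $d$. Moreover,*
$$\dim B\le 2g-2-d(2g'-2).$$
*In particular, these maps are ramified if $\dim B>0$.*

*Proof.* After shrinking $B$ and changing the frame by a holomorphic map $B\to G$, the class $[A_t]$ is constant. By (9), all the $N_\xi$ vanish. The centralizer of a nonzero element of $\mathfrak{sl}_2$ is the line it spans. So wherever $A_t\ne0$, the form $\Omega$ takes values in a line. It follows that $\Omega\wedge\Omega=0$ and $d\Omega=0$.

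Work near a point of $\mathcal X$ where some entry $\omega_t$ of $A_t$ is nonzero. The corresponding entry of $\Omega$ is $dz$ for a function $z$, and $(z,t)$ are local coordinates. Then $\Omega=a\,dz$, and closedness gives $a=a(z)$.

Let $\mathbb K$ be the field of meromorphic germs generated over $\mathbb C$ by the entries of $a$ and all their $z$-derivatives. Since $a=A_t/\omega_t$ and $d/dz=d/\omega_t$, this field embeds in $\mathbb C(X_t)$ for every nearby $t$. It contains a nonconstant function $u$, because irreducibility forces $\dim W_{A_t}\ge2$.

Thus $\mathbb K=\mathbb C(Y)$ for a compact curve $Y$, and we obtain maps $f_t:X_t\to Y$. The form $A_Y=a\,du/u'$ is meromorphic on $Y$ and satisfies $f_t^*A_Y=A_t$. So it is holomorphic, and $g'\ge2$. The degree of $f_t$ is constant, because $\int\omega_t\wedge\bar\omega_t$ is determined by the periods.

By Riemann–Hurwitz, $f_t$ has at most $2g-2-d(2g'-2)$ branch values. By Riemann's existence theorem, the marked curves admitting such a map to $Y$ form countably many holomorphic families of at most that dimension. Since $B$ embeds in $\mathcal T_g$, the bound follows. ∎

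### 4.2. Families with varying periods

**Lemma 6.** *If $\dim W_{A_t}=2$ for all $t\in B$, or if all the $X_t$ are hyperelliptic, then $\Pi$ is constant on $B$.*

*Proof.* We use that a holomorphic 1-form on $\mathcal X$ vanishing on every fibre is pulled back from $B$.

In the first case, the values of $A_t$ span a plane $v(t)^\perp\subset\mathfrak g$, for the trace form. The element $v(t)$ is not nilpotent, since otherwise this plane would be a Borel subalgebra. After a local change of frame, $v(t)$ is diagonal and every $A_t$ is off-diagonal.

The diagonal part of $\Omega$ is then pulled back from $B$. So $F_i=c+F_i'$, with $c$ constant and diagonal, and $F_i'$ off-diagonal. The diagonal part of $N_\xi$ is $[A,F_i']$, and it vanishes by (9). Thus $N_\xi=[A,c]$, and (10) applies.

In the second case, let $\tau$ be the fibrewise hyperelliptic involution. It acts by $-1$ on holomorphic 1-forms of each fibre. So the $\tau$-invariant part of $\Omega$ is pulled back from $B$, and it contributes a term $[A,c]$ to $N_\xi$. The anti-invariant part contributes a $\tau$-invariant holomorphic 1-form on $X$, which must be zero. Again (10) applies. ∎

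**Lemma 7.** *If $\Pi|_B$ has constant rank $k\ge1$, then $k\le g-3$ and $\dim B\le2g-7$.*

*Proof.* By Lemma 6, the hyperelliptic members and the members with $\dim W_A=2$ form proper analytic subsets of $B$. Choose $(X,A)$ outside both.

Let $D$ be the base divisor of $W_A$. Put $M=K_X(-D)$ and $\ell=\deg M=2g-2-\deg D$. The form $A$ defines an exact sequence of vector bundles
$$0\to M^{-1}=T_X(D)\xrightarrow{\ A\ }\mathcal O\otimes\mathfrak g\to Q\to0.$$
Since $\ell>0$, the space $\mathfrak g$ embeds in $H^0(Q)$.

The $F_i$ define a section of $Q$, depending linearly on $\xi$. By (10), this section lies in $\mathfrak g$ exactly when $d\Pi(\xi)=0$. Therefore
$$k\le h^0(Q)-3.\tag{11}$$

If $d\Pi(\xi)=0$, then the $F_i-c$ are sections of $T_X(D)$. So the Kodaira–Spencer class $[\xi_i-\xi_j]$ lies in the kernel of $H^1(T_X)\to H^1(T_X(D))$. That kernel has dimension at most $\deg D$. The Kodaira–Spencer map is injective, because $B$ embeds in $\mathcal T_g$. Therefore
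$$\dim B\le k+2g-2-\ell.\tag{12}$$

Choose a point of $\mathbb P(\mathfrak g)$ outside the image of the map $X\to\mathbb P(\mathfrak g)$ given by $A$. It gives a nowhere zero section of $Q$, hence an extension
$$0\to\mathcal O\to Q\to M\to0.\tag{13}$$
This does not split. Indeed, $H^0(Q^*)$ is the space of linear relations among the three coordinates of $A$, which is zero.

We claim that
$$k\le(\ell-3)/2\quad\text{and}\quad \ell\ge6.\tag{14}$$

*Case $D=0$.* By Max Noether's theorem, products of holomorphic 1-forms span $H^0(K_X^2)$ on the non-hyperelliptic curve $X$. The class of (13) is a nonzero element of $H^0(K_X^2)^*$, so the coboundary $H^0(K_X)\to H^1(\mathcal O)$ is nonzero. Thus $h^0(Q)\le g$, and (11) gives $1\le k\le g-3=(\ell-4)/2$. This proves (14).

*Case $D\ne0$.* The bundle $M$ is special and effective, and it is neither $\mathcal O$ nor $K_X$. Since $X$ is not hyperelliptic, Clifford's inequality is strict, so $h^0(M)\le(\ell+1)/2$. By (11) and (13),
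$$1\le k\le h^0(M)-2\le(\ell-3)/2.$$

It remains to exclude $\ell=5$. In that case $h^0(M)=3$, so $H^0(M)=W_A$. The entries of $N_\xi=[A,F_i]$ vanish on $D$. Hence $N_\xi=TA$ for a linear map $T:\mathfrak g\to\mathfrak g$, and
$$\operatorname{tr}(A\cdot TA)=\operatorname{tr}(A[A,F_i])=0.$$
The image of $X$ in $\mathbb P(\mathfrak g)$ is not a line. It is not a conic either, because $\ell$ is odd. So the quadratic form $\operatorname{tr}(x\cdot Tx)$ vanishes identically.

Thus $T$ is skew for the trace form, which on $\mathfrak{sl}_2$ means that $T=\operatorname{ad}c$ for some $c$. By (10), $d\Pi(\xi)=0$ for every $\xi$, contradicting $k\ge1$. This proves (14).

Since $\ell\le2g-2$, (14) gives $k\le g-3$. Combining (12) and (14) gives
$$\dim B\le 2g-2-\frac{\ell+3}{2}<2g-6.\qquad∎$$

### 4.3. Conclusion

On a dense open subset, $\mathcal F$ is smooth and $\Pi|_{\mathcal F}$ has constant rank $k$. By Lemma 7, $k\le g-3$; this is trivially true if $k=0$.

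If $\dim\mathcal F>g-3$, the fibres of $\Pi$ in this open set have positive dimension. Lemma 5 applied to them proves part 2.

If $k\ge1$, then $\dim\mathcal F\le2g-7$ by Lemma 7. If $k=0$, Lemma 5 gives
$$\dim\mathcal F\le2g-2-d(2g'-2).$$
For $d=1$ the right side is zero. For $d\ge2$ it is at most $2g-6$, with equality only if $d=g'=2$. This proves the bound in part 1, and also part 3.

The bound is trivially attained for $g=3$. For $g\ge4$ we use the construction of [CDHL]. Pull back an irreducible system on a genus two curve $Y$ by double covers branched at $2g-6$ points. The pull-backs are irreducible, since their values span the same subspace of $\mathfrak g$. Moving the branch points preserves the monodromy. By de Franchis' theorem, each curve has only finitely many nonconstant maps to $Y$, so this family has dimension $2g-6$. ∎

## 5. Proof of Corollary B

1. By Bertini's theorem, general $\omega_1,\dots,\omega_n\in W$ have simple and pairwise disjoint zeros. Let $A$ have entry $\omega_i$ in position $(i,i+1)$, with indices modulo $n$, and zeros elsewhere. Its spectral curve $\zeta^n=\omega_1\cdots\omega_n$ is smooth. By Theorem A, some multiple of $A$ is rigid. So the non-rigid systems form a proper analytic subset of the connected manifold of irreducible systems in $W\otimes\mathfrak g$.

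2. For $g\geq3$ the critical locus is the zero set of a Jacobian determinant. It is proper by [BD] and nonempty by [MT], so it is a hypersurface.

   For $g\le3$ every system is rigid, by [CDHL] and Theorem C. Let $g\ge4$, and work in the space of pairs $(X,A)$ before dividing by conjugation. Let $\mathcal H$ be the open set where $W_A$ has dimension three and no base points. All its members are irreducible. Its complement has codimension at least two: the condition $\dim W_A\le2$ has codimension $g-2$, and vanishing at a given point of $X$ imposes three conditions.

   The connected group $\mathrm{GL}(\mathfrak g)$ acts on $\mathcal H$ and preserves $W_A$. By (MT) it preserves the critical locus, and hence each of its irreducible components.

   Suppose the non-rigid locus contains a hypersurface. This hypersurface meets $\mathcal H$ and lies in the critical locus, so it contains one of those components. It therefore contains a $\mathrm{GL}(\mathfrak g)$-orbit. Such an orbit is open in $W_A\otimes\mathfrak g$, which contradicts part 1. ∎
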